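\documentclass[leqno]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathfrak R}
\newcommand{\Rl}{\underline{\mathfrak R}}
\newcommand{\Ru}{\overline{\mathfrak R}}
\newcommand{\Hl}{\underline H}
\newcommand{\Hu}{\overline H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{cex}[theo]{Counter-example}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Non-coercive Hamilton-Jacobi equations:\\ a minimax formula for relaxation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forcadel, Imbert and Monneau proved that, for a coercive Hamiltonian, a boundary condition imposed in the weak viscosity sense is equivalent to a relaxed condition imposed in the strong sense. We remove the coercivity assumption, in domains and on junctions of any dimension. For arbitrary continuous Hamiltonians, weak subsolutions are characterized by a max-min of Godunov fluxes, and weak supersolutions by the corresponding min-max. We give an explicit condition that is necessary and sufficient for the two to agree. Under structure conditions that do not require coercivity, we deduce a comparison principle and an exact criterion for the existence of continuous solutions. On a half-space, this criterion is always met. Two counter-examples show that coercivity cannot simply be deleted from the original statement.
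\end{abstract}

\section{Introduction}

A solution of a first order Hamilton-Jacobi equation need not satisfy the boundary condition that one prescribes. The \emph{weak} viscosity formulation allows for this by accepting the equation in place of the boundary condition. The \emph{relaxation} problem is to find the condition that weak solutions really satisfy, in the \emph{strong} sense where no such alternative is left.

This problem was solved for quasi-convex Hamiltonians by C.~Imbert and R.~Monneau \cite{IM1,IM2}. For non-convex ones, it was solved on a half-line by J.~Guerand \cite{G}, in domains by N.~Forcadel, C.~Imbert and R.~Monneau \cite[Theorem~1.1]{FIM1}, and on one-dimensional junctions by N.~Forcadel and R.~Monneau \cite{FM}. All these relaxation theorems assume that the Hamiltonians are coercive. This excludes transport equations, bounded Hamiltonians, and control problems without controllability in the normal direction.

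In this article, we treat all continuous Hamiltonians and determine what has to replace coercivity.

\subsection{Hamilton-Jacobi equations on domains and junctions}

Let $N,d\ge1$. The junction $J$ consists of $N$ copies $J_1,\dots,J_N$ of $\R^{d-1}\times[0,+\infty)$ glued along their common boundary $\Gamma$, with the geodesic distance $\dist$. We write $x=(x',z)$ for a point of a branch, and $y=(t,x')$ for the tangential variables. We study
\begin{equation}\label{eq:HJ}
\begin{cases}
u_t+H_i(y,z,D'u,\partial_iu)=0 &\text{in }(0,T)\times(J_i\setminus\Gamma),\quad i=1,\dots,N,\\
u_t+F_0(y,D'u,\partial_1u,\dots,\partial_Nu)=0&\text{on }(0,T)\times\Gamma,
\end{cases}
\end{equation}
where $D'$ is the gradient in $x'$ and $\partial_i$ is the derivative in $z$ on $J_i$. The data are defined for $t\in[0,T)$, and our only standing assumption is
\begin{equation}\label{A}
\begin{cases}
H_i=H_i(y,z,\xi,q)\text{ is real-valued and continuous},\\
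F_0=F_0(y,\xi,p)\in[-\infty,+\infty]\text{ is non-increasing in each component of }p\in\R^N.
\end{cases}
\end{equation}
Infinite values of $F_0$ are allowed in order to include Neumann and Kirchhoff conditions. The case $N=1$ is that of a half-space.

\subsection{A minimax formula for the relaxation operator}

Freeze $(y,\xi)$ and $z=0$, and omit these variables. The Godunov flux of $H_i$ is
\[
G_i(q,p)=\max_{[p,q]}H_i\quad\text{if }p\le q,\qquad G_i(q,p)=\min_{[q,p]}H_i\quad\text{if }q\le p.
\]
For $p\in\R^N$, we define
\begin{equation}\label{eq:minimax}
\begin{aligned}
\Rl F_0(p)&=\sup_{q\in\R^N}\min\{F_0(q),G_1(q_1,p_1),\dots,G_N(q_N,p_N)\},\\
\Ru F_0(p)&=\inf_{q\in\R^N}\max\{F_0(q),G_1(q_1,p_1),\dots,G_N(q_N,p_N)\},
\end{aligned}
\end{equation}
together with
\[
\Hl(p)=\max_i\inf_{(-\infty,p_i]}H_i,\qquad \Hu(p)=\min_i\sup_{[p_i,+\infty)}H_i,\qquad \RR F_0=\max(\Rl F_0,\Hl).
\]
For coercive Hamiltonians, $\RR$ is the relaxation operator of \cite{FIM1,FM}; see Corollary~\ref{c:old}.

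The behaviour of the Hamiltonians at infinity enters through the extended real numbers
\[
m_i=\liminf_{q\to-\infty}H_i(q),\qquad M_i=\limsup_{q\to+\infty}H_i(q).
\]
For $I\subset\{1,\dots,N\}$, let $\one_I\in\R^N$ be its indicator vector and $F_0(p\pm\infty\one_I)=\lim_{\rho\to+\infty}F_0(p\pm\rho\one_I)$. We say that \emph{condition} (S) holds if, for all $(y,\xi)$, all $p\in\R^N$ and all non-empty $I$,
\begin{align}
&m_i\le M_j\quad\text{whenever }i\ne j,\tag{S1}\label{S1}\\
&\max_{i\in I}m_i\le F_0(p-\infty\one_I)\vee\max_{j\notin I}H_j(p_j),\tag{S2}\label{S2}\\
&\min_{i\in I}M_i\ge F_0(p+\infty\one_I)\wedge\min_{j\notin I}H_j(p_j).\tag{S3}\label{S3}
\end{align}
For a single branch, (S) simply reads
\[
\liminf_{q\to-\infty}H(q)\le F_0(-\infty)\qquad\text{and}\qquad F_0(+\infty)\le\limsup_{q\to+\infty}H(q).
\]

Let $T_K$ denote the truncation to $[-K,K]$. We say that $H_i$ is \emph{continuous at infinity} if, for all $K\ge1$,
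\begin{equation}\label{eq:cinf}
T_KH_i(y_n,z_n,\xi_n,q_n)-T_KH_i(y,0,\xi,q_n)\to0\quad\text{when }(y_n,z_n,\xi_n)\to(y,0,\xi),\ z_nq_n\to0.
\end{equation}
This holds if $H_i$ is coercive in $q$, locally uniformly in the other variables. It also holds if $H_i$ is uniformly continuous, or if it depends on $q$ only.

Weak solutions, strong solutions and weak continuity are defined in Subsection~\ref{ss:def}. Our main result is the following.

\begin{theo}[Relaxation without coercivity]\label{t:main}
Assume \eqref{A}.
\begin{enumerate}[label=(\roman*)]
\item The weak $F_0$-subsolutions are exactly the strong $\Rl F_0$-subsolutions. The weak $F_0$-supersolutions are exactly the strong $\Ru F_0$-supersolutions.
\item We have $\Rl F_0=\Ru F_0$ if and only if {\rm(S)} holds. In this case both functions equal $\RR F_0$, so that weak $F_0$-solutions and strong $\RR F_0$-solutions coincide. If in addition $F_0$ is real-valued and continuous, then so is $\RR F_0$.
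\item Let the $H_i$ be continuous at infinity, with {\rm(S)} possibly failing. Then a weakly continuous function is a weak $F_0$-subsolution (resp.\ supersolution) if and only if it is a strong $\RR F_0$-subsolution (resp.\ supersolution).
\end{enumerate}
\end{theo}

\subsection{The Cauchy problem}

Global results require some uniformity. A \emph{modulus} is a non-decreasing map from $[0,+\infty)$ to $[0,+\infty]$ that tends to $0$ at $0$. We say that (B) holds if there are a modulus $\omega$ and, for each $K\ge1$, a modulus $\omega_K$ with the following properties, in which $|\xi|,|\tilde\xi|\le K$.
\begin{enumerate}[label=(B\arabic*)]
\item For $(\xi,q)$ in a bounded set, $H_i$ is bounded, and uniformly continuous in $(\xi,q)$, uniformly in $(y,z)$. There is $R=R(K)$ such that $F_0(y,\xi,-R,\dots,-R)\ge-R$ and $F_0(y,\xi,R,\dots,R)\le R$.
\item With $e=\omega(K|y-\tilde y|)+\omega_K(|\xi-\tilde\xi|)$, we have
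\begin{align*}
|T_KH_i(y,z,\xi,q)-T_KH_i(\tilde y,z,\tilde\xi,q)|&\le e,\\
|T_KF_0(y,\xi,p)-T_KF_0(\tilde y,\tilde\xi,p)|&\le e\qquad\text{if }\max_i|H_i(y,0,\xi,p_i)|\le K.
\end{align*}
\item Either $|T_KH_i(y,z,\xi,q)-T_KH_i(y,\tilde z,\xi,q)|\le\omega_K(|z-\tilde z|(1+|q|))$ for all $i$, or all the $H_i$ tend to $+\infty$ as $|q|\to\infty$, uniformly in $(y,z)$ and $|\xi|\le K$.
\end{enumerate}
These conditions imply \eqref{eq:cinf}. For data independent of $(t,x)$, they hold as soon as $H_i$ and $F_0$ are uniformly continuous. If moreover $d=1$, they hold for all data satisfying \eqref{A} with $F_0$ real-valued.

\begin{theo}[Comparison principle]\label{t:comp}
Assume \eqref{A} and {\rm(B)}, and let $u_0$ be uniformly continuous on $J$. Let $u$ be upper semi-continuous and $v$ lower semi-continuous on $[0,T)\times J$, with
\begin{equation}\label{eq:class}
u(0,\cdot)\le u_0\le v(0,\cdot),\qquad\sup(u-u_0)<+\infty,\qquad\inf(v-u_0)>-\infty.
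\end{equation}
Let $u$ be a weak $F_0$-subsolution and $v$ a weak $F_0$-supersolution. Then $u\le v$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $u$ and $v$ are weakly continuous;
\item \eqref{S1} holds, $u$ is a strong $\RR F_0$-subsolution and $v$ is a strong $\RR F_0$-supersolution;
\item {\rm(S)} holds.
\end{enumerate}
\end{theo}

\begin{theo}[Criterion for well-posedness]\label{t:wp}
Assume \eqref{A} and {\rm(B)}. Condition \eqref{S1} holds if and only if, for every $t_0\in[0,T)$ and every uniformly continuous $u_0$, there is a weak $F_0$-solution $u\in C([t_0,T)\times J)$ with $u(t_0,\cdot)=u_0$.

In this case, there is exactly one such solution with $u-u_0$ bounded. If $u_0=\xi\cdot x'+p_iz$ on $J_i$, then
\begin{equation}\label{eq:speed}
\lim_{t\downarrow t_0}\frac{u(t,x',0)-u_0(x',0)}{t-t_0}=-\RR F_0(t_0,x',\xi,p).
\end{equation}
\end{theo}

Condition \eqref{S1} does not involve $F_0$, and it is empty when $N=1$. Thus, under (B), the Cauchy problem on a half-space is always well posed among continuous functions. On a junction with $H_i(q)=b_i+\sin q$, it is well posed exactly when $|b_i-b_j|\le2$ for all $i,j$.

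\begin{theo}[Condition (S) is necessary]\label{t:sharp}
Assume \eqref{A}, with data independent of $(t,x)$. Then {\rm(S)} holds if and only if there is a function $F$ such that every weak $F_0$-subsolution is a strong $F$-subsolution and every weak $F_0$-supersolution is a strong $F$-supersolution. Such an $F$ must equal $\RR F_0$.

If {\rm(B)} also holds, then {\rm(S)} is equivalent to the comparison principle for all weak sub- and supersolutions satisfying \eqref{eq:class} for some uniformly continuous $u_0$.
\end{theo}

\subsection{Comments}

\paragraph{Domains.} Theorem~\ref{t:main} is local, and a $C^1$ boundary can be straightened by a $C^1$ change of variables. This preserves test functions and \eqref{A}. Parts (i) and (ii) therefore hold in $C^1$ domains, with the Godunov flux of $r\mapsto H(t,x,p'-rn)$, where $n$ is the outward normal and $p'\perp n$. Part (iii) holds when the straightened Hamiltonian satisfies \eqref{eq:cinf}, for instance when $H$ is locally uniformly coercive.

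\paragraph{The coercive case.} For coercive Hamiltonians, $m_i=M_i=+\infty$. Then \eqref{S1} and \eqref{S3} are automatic, and \eqref{S2} says that $F_0\to+\infty$ when one slope tends to $-\infty$. This is the semi-coercivity assumed in \cite[Theorem~1.1]{FIM1}. In this case $\RR F_0=\Ru F_0$ for every $F_0$ by Lemma~\ref{l:order}, which explains why \cite{FIM1} needs no weak continuity for supersolutions.

\paragraph{A complete invariant.} Under (B) and \eqref{S1}, two junction functions have the same continuous weak solutions on all time intervals if and only if they have the same relaxation. One direction is Theorem~\ref{t:main}(iii) and the other is \eqref{eq:speed}.

\paragraph{Limits of the theory.} One might hope that continuous weak solutions always admit a strong formulation. This is false when both (S) and \eqref{eq:cinf} fail, even if $F_0$ is semi-coercive. In Subsection~\ref{ss:cex} we give one example with $H$ independent of $(t,x)$, and one with $H$ convex. The second also shows that Theorem~\ref{t:comp}(a) fails if the term $\omega(K|y-\tilde y|)$ in (B2) is weakened to the classical $\omega(|y-\tilde y|(1+|\xi|+|q|))$.

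\subsection{Review of literature and known results}

\paragraph{Relaxation.} The link with Godunov fluxes was found in \cite{FIM1} and extended to junctions in \cite{FM}. There, $\RR F_0(p)$ is the common value in the equations $F_0(q)=G_i(q_i,p_i)$. Without coercivity these equations may have no solution, and \eqref{eq:minimax} takes their place. Effective boundary conditions for scalar conservation laws are described by B.~Andreianov and K.~Sbihi \cite{AS}. The preprint version of \cite{G} also reports an independent approach of R.~Monneau to multi-dimensional junctions, which we have not consulted.

\paragraph{Comparison principles.} For non-convex coercive Hamiltonians on junctions, comparison was proved by P.-L.~Lions and P.~Souganidis \cite{LS1,LS2} and extended by G.~Barles and E.~Chasseigne \cite{BC}. The twin blow-up method \cite{FIM2,FIM3}, also used in \cite{BC2}, allows a strong coupling between the tangential variables and the normal derivative. Condition (B2) is modelled on the assumptions of \cite{FIM3}. Theorem~\ref{t:comp} contains the half-space result \cite[Theorem~1.1]{FIM3}, and extends it to several branches and to non-coercive data.

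For non-coercive Hamiltonians, the closest results concern a single branch. J.~Guerand \cite{G} treats $d=1$, with data independent of $(t,x)$ and $F_0(\mp\infty)=\pm\infty$, among functions of linear growth. G.~Barles \cite{B} treats boundary conditions that are uniformly strictly monotone in the normal derivative. This strict monotonicity allows a dependence on $x$ that (B2) does not cover.

\paragraph{Methods.} Critical slopes come from \cite{IM1}. The fact that the equation holds on a whole interval of slopes comes from \cite{LS2}; see also \cite[Lemma~15.3.1]{BC} and \cite[Section~2]{FIM3}. Working at two distinct base points is the idea of \cite{FIM2,FIM3}. We add two ingredients. The first is an analysis of infinite critical slopes. The second is a maximization in the tangential variables, which replaces the blow-up and requires no Lipschitz estimate.

\subsection{Organisation of the article}

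Section~\ref{s:op} studies the operators \eqref{eq:minimax}. Section~\ref{s:visc} contains the proof of Theorem~\ref{t:main}, and Section~\ref{s:comp} that of Theorem~\ref{t:comp}. Theorems~\ref{t:wp} and \ref{t:sharp} are proved in Section~\ref{s:ex}, which ends with the counter-examples. Section~\ref{s:ND} deals with Kirchhoff, Neumann and Dirichlet conditions.

\paragraph{Notation.} We use $\wedge$ and $\vee$ for minimum and maximum, with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. Inequalities between vectors, strict or not, hold in every component. We set $H_{\min}(p)=\min_iH_i(p_i)$ and $H_{\max}(p)=\max_iH_i(p_i)$.

The words ``by symmetry'' refer to replacing $u$, $H_i(\xi,q)$, $F_0(\xi,p)$ with $-u$, $-H_i(-\xi,-q)$, $-F_0(-\xi,-p)$. Up to signs, this exchanges sub- and supersolutions, $\Rl$ and $\Ru$, $\Hl$ and $\Hu$, $m_i$ and $M_i$, and \eqref{S2} and \eqref{S3}.

\section{Relaxation operators}\label{s:op}

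In this section $(y,\xi)$ is frozen and $z=0$.

\subsection{First properties}

The flux $G_i(q,p)$ is continuous, non-decreasing in $q$ and non-increasing in $p$, and $G_i(p,p)=H_i(p)$. Moreover $\Hl(p)=\max_i\inf G_i(\cdot,p_i)$ and $\Hu(p)=\min_i\sup G_i(\cdot,p_i)$. We will often use that
\begin{equation}\label{eq:level}
\inf G_i(\cdot,p_i)<c<\sup G_i(\cdot,p_i)\quad\Longrightarrow\quad H_i(s_i)=G_i(s_i,p_i)=c\ \text{ for some }s_i\in\R.
\end{equation}
If $H_i(p_i)\ge c$, take the largest $s_i\le p_i$ where $H_i=c$. Otherwise take the smallest $s_i>p_i$ where $H_i=c$.

Letting $p_i\to-\infty$ and $p_j\to+\infty$, we also see that
\begin{equation}\label{eq:S1}
\eqref{S1}\quad\Longleftrightarrow\quad\Hl\le\Hu\ \text{ in }\R^N.
\end{equation}

\begin{lem}[Ordering of the operators]\label{l:order}
We have
\begin{gather}
F_0\wedge H_{\min}\le\Rl F_0\le\Ru F_0\le F_0\vee H_{\max},\qquad\Rl F_0\le\Hu,\qquad\Hl\le\Ru F_0,\label{eq:o1}\\
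\Ru F_0\wedge\Hu\le\RR F_0\le\Ru F_0.\label{eq:o2}
\end{gather}
Under \eqref{S1}, $\RR F_0=\Ru F_0\wedge\Hu$.
\end{lem}

\begin{proof}
Let $q,\tilde q\in\R^N$. If $\tilde q\le q$, then $F_0(q)\le F_0(\tilde q)$. Otherwise $q_i<\tilde q_i$ for some $i$, and $G_i(q_i,p_i)\le G_i(\tilde q_i,p_i)$. This proves $\Rl F_0\le\Ru F_0$. The other inequalities in \eqref{eq:o1} follow by taking $q=p$, or by dropping $F_0$, in \eqref{eq:minimax}. They give $\RR F_0\le\Ru F_0$.

Suppose that $\RR F_0(p)<c<(\Ru F_0\wedge\Hu)(p)$. Then $\Hl(p)<c<\Hu(p)$, and \eqref{eq:level} provides $s$ with $G_i(s_i,p_i)=c$ for all $i$. Now $\Rl F_0(p)<c$ forces $F_0(s)<c$, while $\Ru F_0(p)>c$ forces $F_0(s)>c$. This contradiction proves \eqref{eq:o2}. Under \eqref{S1}, we also have $\RR F_0\le\Hu$ by \eqref{eq:S1} and \eqref{eq:o1}.
\end{proof}

The next lemma connects $\Rl$ with viscosity inequalities.

\begin{lem}[Sub-level sets of $\Rl F_0$]\label{l:sub}
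Let $p\in\R^N$ and $c\in\R$. Then $\Rl F_0(p)\le c$ if and only if there is $a\in[-\infty,+\infty)^N$ such that
\begin{equation}\label{eq:a}
a\le p,\qquad H_i(a_i)\le c\ \text{ if }a_i>-\infty,\qquad(F_0\wedge H_{\min})(r)\le c\ \text{ for all }r>a.
\end{equation}
The last inequality then holds for all $r\in\R^N$ with $r\ge a$. If moreover $\Hl(p)<c$, one can take $a\in\R^N$.
\end{lem}

\begin{proof}
Assume \eqref{eq:a}, and suppose that $F_0(q)>c$ and $G_i(q_i,p_i)>c$ for all $i$. If $q_i\ge p_i$, choose $r_i\in[p_i,q_i]$ with $H_i(r_i)>c$. Then $r_i\ge a_i$ and $r_i\ne a_i$. If $q_i<p_i$, then $H_i>c$ on $[q_i,p_i]$, so that $a_i<q_i$, and we choose $r_i=q_i$. We get $a<r\le q$ and $(F_0\wedge H_{\min})(r)>c$, which is impossible.

Conversely, assume $\Rl F_0(p)\le c$ and set $a_i=\sup\{s\le p_i:H_i(s)\le c\}$. These numbers are finite if $\Hl(p)<c$. If $r>a$ and $H_{\min}(r)>c$, then $G_i(r_i,p_i)>c$ for all $i$, hence $F_0(r)\le c$. This proves \eqref{eq:a}.

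Finally, if $r_i=a_i$ for some $i$, then $H_{\min}(r)\le c$.
\end{proof}

The semi-relaxations used in \cite{FIM1,FM} are
\[
\underline RF(p)=\sup_{q\ge p}(F\wedge H_{\min})(q),\qquad\overline RF(p)=\inf_{q\le p}(F\vee H_{\max})(q).
\]

\begin{cor}[Link with semi-relaxations]\label{c:old}
We have $\overline R(\underline RF_0)=\RR F_0$ and $\underline R(\overline RF_0)=\Ru F_0\wedge\Hu$. These two functions coincide if and only if \eqref{S1} holds.
\end{cor}

\begin{proof}
If $\overline R(\underline RF_0)(p)<c$, then \eqref{eq:a} holds with a finite $a$, so $\Rl F_0(p)\le c$ and $\Hl(p)\le c$. If $\RR F_0(p)<c$, Lemma~\ref{l:sub} gives a finite $a\le p$ with $(\underline RF_0\vee H_{\max})(a)\le c$. This proves the first identity, and the second follows by symmetry. The last claim follows from Lemma~\ref{l:order} and \eqref{eq:S1}.
\end{proof}

\subsection{The minimax equality}

\begin{pro}[Characterization of (S)]\label{p:S}
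Condition {\rm(S)} holds if and only if $\Rl F_0=\Ru F_0$.
\end{pro}

\begin{proof}
\textsc{Step 1: {\rm(S)} is sufficient.} We show that $\Rl F_0\ge\Hl$. Let $c<\Hl(p)$ be real and set $I=\{k:\inf G_k(\cdot,p_k)\ge c\}$. This set contains an index $i$ with $m_i>c$. For $j\notin I$, condition \eqref{S1} gives
\[
\inf G_j(\cdot,p_j)<c<m_i\le M_j\le\sup G_j(\cdot,p_j).
\]
Take $s_j$ from \eqref{eq:level} for $j\notin I$, and $s_k=0$ for $k\in I$. By \eqref{S2}, $F_0(s-\rho\one_I)>c$ for large $\rho$. The choice $q=s-\rho\one_I$ in \eqref{eq:minimax} gives $\Rl F_0(p)\ge c$, as required.

By symmetry $\Ru F_0\le\Hu$. Then \eqref{eq:o2} gives $\Ru F_0\le\RR F_0=\Rl F_0$.

\smallskip\noindent\textsc{Step 2: {\rm(S)} is necessary.} If $\Rl F_0=\Ru F_0$, then $\Hl\le\Rl F_0\le\Hu$ by \eqref{eq:o1}, so \eqref{S1} holds. To prove \eqref{S2}, take any $c$ with $\max_{j\notin I}H_j(p_j)<c<\max_{i\in I}m_i$. For large $\rho$,
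\[
\Rl F_0(p-\rho\one_I)\ge\Hl(p-\rho\one_I)>c.
\]
So there is $q$ with $F_0(q)>c$ and $G_j(q_j,p_j)>c>G_j(p_j,p_j)$ for $j\notin I$. Hence $q_j>p_j$ for $j\notin I$, and $F_0(p-\infty\one_I)\ge F_0(q)>c$. This proves \eqref{S2}, and \eqref{S3} follows by symmetry.
\end{proof}

\begin{cor}[$\RR F_0$ is self-relaxed]\label{c:self}
Under \eqref{S1}, the function $F=\RR F_0$ satisfies $\Rl F=F=\Ru F$.
\end{cor}

\begin{proof}
The function $F$ is non-increasing and $\Hl\le F\le\Hu$. Hence it satisfies (S), and $\Rl F=\Ru F\ge\Hl$. Since $F\wedge H_{\min}\ge F_0\wedge H_{\min}$, Lemma~\ref{l:sub} gives $\Rl F\ge\Rl F_0$. Thus $\Rl F\ge F$. As $F=\Ru F_0\wedge\Hu$, symmetry gives $\Ru F\le F$.
\end{proof}

\section{Weak and strong viscosity solutions}\label{s:visc}

\subsection{Definitions}\label{ss:def}

A \emph{test function} is a continuous function on $(0,T)\times J$ that is $C^1$ on each closed branch. Touching is understood locally. On $\Gamma$, the functions $F$, $H_{\min}$ and $H_{\max}$ are evaluated at $\xi=D'\varphi$ and $p=(\partial_1\varphi,\dots,\partial_N\varphi)$.

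\begin{defi}[Weak and strong solutions]
Let $u$ be real-valued and upper semi-continuous, and a viscosity subsolution of the first line of \eqref{eq:HJ}. It is a \emph{weak $F$-subsolution} if $\varphi_t+F\wedge H_{\min}\le0$ at each point of $(0,T)\times\Gamma$ where a test function $\varphi$ touches $u$ from above. It is a \emph{strong $F$-subsolution} if $\varphi_t+F\le0$ at each such point.

Supersolutions are lower semi-continuous and are touched from below. The corresponding inequalities are $\varphi_t+F\vee H_{\max}\ge0$ and $\varphi_t+F\ge0$. A locally bounded function $u$ is a \emph{solution} if its upper envelope $u^*$ is a subsolution and its lower envelope $u_*$ is a supersolution.
\end{defi}

\begin{defi}[Weak continuity]
A subsolution $u$ is \emph{weakly continuous} if, for every $P\in(0,T)\times\Gamma$ and every $i$, the value $u(P)$ is the upper limit of $u$ at $P$ along $(0,T)\times(J_i\setminus\Gamma)$. For supersolutions, the lower limit is used.
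\end{defi}

\subsection{Critical normal slopes}

Let $u$ be upper semi-continuous and a subsolution of the first line of \eqref{eq:HJ}. Let $B\subset(0,T)\times\R^{d-1}$ be a closed ball centred at $y_0$, and let $\psi\in C^1(B)$ satisfy
\begin{equation}\label{eq:psi}
u(y_0,0)=\psi(y_0),\qquad u(y,0)<\psi(y)\quad\text{for }y\in B\setminus\{y_0\}.
\end{equation}
On the branch $J_i$, we set
\[
U_i(z)=\max_{y\in B}\,\{u(y,z)-\psi(y)\},\qquad\underline a_i=\liminf_{z\downarrow0}\frac{U_i(z)}z,\qquad\overline a_i=\limsup_{z\downarrow0}\frac{U_i(z)}z.
\]
The function $U_i$ is upper semi-continuous and $U_i(0)=0$. By construction,
\begin{equation}\label{eq:test}
\text{if }r>\overline a,\text{ the function equal to }\psi(y)+r_iz\text{ on }J_i\text{ touches }u\text{ from above at }(y_0,0).
\end{equation}

\begin{lem}[Finite and infinite critical slopes]\label{l:slope}
Set $c=-\psi_t(y_0)$ and freeze $H_i$, $m_i$, $M_i$ at $(y_0,0,D'\psi(y_0))$.
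\begin{enumerate}[label=(\roman*)]
\item We have $H_i(r)\le c$ for every real $r\in[\underline a_i,\overline a_i]$.
\item If \eqref{eq:cinf} holds and $\overline a_i=+\infty$, then $M_i\le c$.
\item If \eqref{eq:cinf} holds, $u$ is weakly continuous and $\overline a_i=-\infty$, then $m_i\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $i$.

\smallskip\noindent\textsc{Step 1: testing $U$.} Suppose that $z_n\to0$ with $z_n>0$, that $U(z_n)\to0$, and that a $C^1$ function $\chi_n$ touches $U$ from above at $z_n$ with slope $q_n$. Let $y_n$ achieve the maximum defining $U(z_n)$. By upper semi-continuity and \eqref{eq:psi}, $y_n\to y_0$. For large $n$, the function $\psi+\chi_n$ touches $u$ from above at $(y_n,z_n)$, so
\[
\psi_t(y_n)+H(y_n,z_n,D'\psi(y_n),q_n)\le0.
\]
If $(q_n)$ is bounded, or if \eqref{eq:cinf} holds and $z_nq_n\to0$, the frozen Hamiltonian therefore satisfies
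\begin{equation}\label{eq:lim}
\limsup_{n\to\infty}H(q_n)\le c.
\end{equation}

\noindent\textsc{Step 2: finite slopes.} Let $\underline a<r<\overline a$, and choose $b_n\downarrow0$ with $U(b_n)<rb_n$. The maximum of $U(z)-rz$ on $[0,b_n]$ is positive, so it is reached at some $z_n\in(0,b_n)$. From $U(z_n)>rz_n$ and upper semi-continuity we get $U(z_n)\to0$. Then \eqref{eq:lim} gives $H(r)\le c$. Finite endpoints of the interval follow by continuity.

Let now $\underline a=\overline a=r\in\R$, so that $U(z)=rz+o(z)$. Fix $\kappa>0$. The function $U(z)-rz+\kappa z(b-z)/b$ equals $0$ at $0$, $o(b)$ at $b$, and $\kappa b/4+o(b)$ at $b/2$. For small $b$, its maximum on $[0,b]$ is interior, and the corresponding slope lies in $[r-\kappa,r+\kappa]$. We apply \eqref{eq:lim} as $b\to0$, and then let $\kappa\to0$.

\smallskip\noindent\textsc{Step 3: $\overline a=+\infty$.} Take any sequence $q_n\to+\infty$. The function $U(z)-q_nz$ has a positive maximum on $[0,1]$, at a point $z_n>0$. For large $n$,
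\[
0<q_nz_n<U(z_n)\le\max_{[0,1]}U.
\]
We obtain successively $z_n\to0$, $U(z_n)\to0$ and $q_nz_n\to0$. Thus \eqref{eq:lim} holds, and $M\le c$.

\smallskip\noindent\textsc{Step 4: $\overline a=-\infty$.} Fix $r\in\R$ and choose $b>0$ such that $W(z):=U(z)-rz\le-z$ on $[0,b]$. Weak continuity gives $\sup_{(0,b]}W=0$. Hence the maximum of $W(z)-1/(nz)$ on $(0,b]$ tends to $0$. The maximum points $z_n$ satisfy $W(z_n)\to0$, $z_n\to0$ and $1/(nz_n)\to0$. The slopes $q_n=r-1/(nz_n^2)$ satisfy $q_n\le r$ and $z_nq_n\to0$. By \eqref{eq:lim}, $\inf_{(-\infty,r]}H\le c$. Letting $r\to-\infty$ gives $m\le c$.
\end{proof}

\subsection{Weak solutions are strong solutions of the relaxed problem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textsc{Step 1: proof of} (i). By symmetry, we only consider subsolutions. Since $\Rl F_0\ge F_0\wedge H_{\min}$, a strong $\Rl F_0$-subsolution is a weak $F_0$-subsolution.

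Conversely, let $u$ be a weak $F_0$-subsolution, and let $\varphi$ touch it from above at $(y_0,0)$, with time derivative $-c$ and normal slopes $p$. The function $\psi(y)=\varphi(y,0)+|y-y_0|^2$ satisfies \eqref{eq:psi} on a small ball $B$.

We claim that $\overline a\le p$. Given $\kappa>0$, choose $\delta>0$ such that $\partial_i\varphi\le p_i+\kappa$ for $|y-y_0|\le\delta$ and $z\le\delta$. For small $z$, we have $u(y,z)-\psi(y)\le(p_i+\kappa)z$ if $|y-y_0|\le\delta$, and $u(y,z)-\psi(y)\le Cz-\delta^2$ in the rest of $B$. The claim follows.

By Lemma~\ref{l:slope}(i), $H_i(\overline a_i)\le c$ whenever $\overline a_i$ is finite. By \eqref{eq:test}, $(F_0\wedge H_{\min})(r)\le c$ for all $r>\overline a$. Lemma~\ref{l:sub} now gives $\Rl F_0(p)\le c$.

\smallskip\noindent\textsc{Step 2: proof of} (ii). The equivalence is Proposition~\ref{p:S}, and $\Rl F_0\le\RR F_0\le\Ru F_0$. Let $F_0$ be real-valued and continuous. As functions of $(y,\xi,p)$, the supremum $\Rl F_0$ is lower semi-continuous and the infimum $\Ru F_0$ is upper semi-continuous. Both are finite by \eqref{eq:o1}. When they are equal, they are continuous.

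\smallskip\noindent\textsc{Step 3: proof of} (iii). Let $u$ in Step 1 be weakly continuous. For each $i$, either $\overline a_i\le p_i$ is finite and $H_i(\overline a_i)\le c$, or $m_i\le c$ by Lemma~\ref{l:slope}(iii). Hence $\Hl(p)\le c$, and $u$ is a strong $\RR F_0$-subsolution.

By symmetry, a weakly continuous weak supersolution is a strong $(\Ru F_0\wedge\Hu)$-supersolution. By \eqref{eq:o2}, it is a strong $\RR F_0$-supersolution. The converse implications follow from (i) and $\Rl F_0\le\RR F_0\le\Ru F_0$.
\end{proof}

\section{The comparison principle}\label{s:comp}

In this section we assume \eqref{A} and (B), and we set $F=\RR F_0$.

\subsection{Regularity of the relaxed function}

\begin{lem}[$\RR F_0$ inherits the structure conditions]\label{l:reg}
The function $F$ is continuous, and it is bounded when $(\xi,p)$ is bounded. For $|\xi|,|\tilde\xi|\le K$, $e$ as in {\rm(B2)} and every $p\in\R^N$,
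\begin{equation}\label{eq:F}
|T_KF(y,\xi,p)-T_KF(\tilde y,\tilde\xi,p)|\le e.
\end{equation}
\end{lem}

\begin{proof}
The bounds follow from (B1), by taking $q=(-R,\dots,-R)$ in $\Rl F_0$ and $q=(R,\dots,R)$ in $\Ru F_0$.

Truncation commutes with suprema and infima. So $T_KG_i$ and $T_K\Hl$ change by at most $e$ between $(y,\xi)$ and $(\tilde y,\tilde\xi)$. Let $-K<c<T_KF(y,\xi,p)$. For \eqref{eq:F}, it is enough to show that $T_KF(\tilde y,\tilde\xi,p)\ge c-e$. This is clear if $\Hl(y,\xi,p)\ge c$.

Otherwise, at $(y,\xi)$, there is $q$ with $F_0(q)>c$ and $G_i(q_i,p_i)>c>\inf G_i(\cdot,p_i)$ for all $i$. The vector $s$ from \eqref{eq:level} satisfies $s<q$, hence $F_0(y,\xi,s)>c$. Since $H_i(s_i)=c$, the second estimate in (B2) applies at $s$. Using $s$ in the definition of $\Rl F_0(\tilde y,\tilde\xi,p)$ gives the desired inequality.

Finally, $|G_i(q,p_i)-G_i(q,\tilde p_i)|$ is at most the oscillation of $H_i$ between $p_i$ and $\tilde p_i$, whatever $q$ is. So $F$ is continuous in $p$. Joint continuity follows from \eqref{eq:F}.
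\end{proof}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
By Theorem~\ref{t:main}, case (c) is contained in case (b). In all cases, $u$ is a strong $F$-subsolution and $v$ is a strong $F$-supersolution.

\smallskip\noindent\textsc{Step 1: barriers.} For $\delta>0$, choose $C_\delta>0$ with $|u_0(x)-u_0(\bar x)|\le\delta+C_\delta\dist(x,\bar x)$. For $\bar x\in J$, consider the test functions
\begin{equation}\label{eq:bar}
\varphi^\pm(t,x)=u_0(\bar x)\pm\Big(\delta+\sqrt{\delta^2+4C_\delta^2\dist(x,\bar x)^2}+K_\delta t\Big).
\end{equation}
Here $K_\delta$ exceeds the bounds of $|H_i|$ and $|F|$ for $|\xi|,|p_i|\le2C_\delta$. For $\gamma>0$, the function $u-\varphi^+-\gamma/(T-t)$ reaches its maximum by \eqref{eq:class}. The viscosity inequalities force this to happen at $t=0$. Thus $u\le\varphi^+$, and likewise $v\ge\varphi^-$. Taking $x=\bar x$ gives
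\begin{equation}\label{eq:init}
u\le u_0+2\delta+K_\delta t,\qquad v\ge u_0-2\delta-K_\delta t.
\end{equation}

\noindent\textsc{Step 2: doubling the variables.} Suppose that $u>v$ somewhere. Fix $\gamma>0$ such that $\mu=\sup\{u-v-2\gamma/(T-t)\}>0$, and set $\eta=2\gamma/T^2$. For small positive $\eps,\alpha,\sigma,\beta$ with $\sigma\le\eps$, let
\[
g(y)=\frac\gamma{T-t}+\alpha\sqrt{1+|x'|^2},\qquad\tilde g(\tilde y)=\frac\gamma{T-\tilde t},\qquad\Phi(y,\tilde y)=\frac{|y-\tilde y|^2}{2\eps}+g(y)+\tilde g(\tilde y).
\]
With $(y,\tilde y)$ we associate
\[
c=-\partial_t\Phi,\qquad\tilde c=\partial_{\tilde t}\Phi,\qquad\xi=D_{x'}\Phi,\qquad\tilde\xi=-D_{\tilde x'}\Phi.
\]
They satisfy $\tilde c-c\ge\eta$ and $|\xi-\tilde\xi|\le\alpha$. Let $S(\eps,\alpha,\sigma,\beta)$ be the supremum of
\[
u(y,z)-v(\tilde y,\tilde z)-\Phi(y,\tilde y)-\frac{|z-\tilde z|^2}{2\sigma}-\beta z
\]
over pairs of points lying in a common closed branch. By \eqref{eq:init},
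\[
u(y,z)-v(\tilde y,\tilde z)\le5\delta+C_\delta(|y-\tilde y|+|z-\tilde z|)+K_\delta(t+\tilde t).
\]
For small parameters, the supremum is therefore reached and lies in $[\mu/2,C]$. At a maximum point, all penalization terms are bounded by $C$. Taking $\delta=\mu/20$, we also get $t,\tilde t\in[\tau,T-\tau]$. The constants $C$ and $\tau>0$ do not depend on $\eps,\alpha,\sigma,\beta$.

We send $\beta,\sigma,\alpha,\eps$ to $0$, in this order. Under the coercive alternative in (B3), we exchange the order of $\beta$ and $\sigma$. The iterated limits of $S$ exist by monotonicity. At a maximum point,
\[
\frac{|y-\tilde y|^2}{4\eps}\le S(2\eps,\alpha,\sigma,\beta)-S(\eps,\alpha,\sigma,\beta),\qquad\frac{|z-\tilde z|^2}{4\sigma}\le S(\eps,\alpha,2\sigma,\beta)-S(\eps,\alpha,\sigma,\beta).
\]
The second quantity vanishes after the first two limits, and the first one after all four. Given $\theta\in(0,1)$, we can thus fix $\eps$ so that, for all small $\alpha$ and then small $\sigma,\beta$, the maximum points have $(y,\tilde y)$ in the compact set
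\[
\mathcal K=\{t,\tilde t\in[\tau,T-\tau],\quad\alpha|x'|\le C,\quad|y-\tilde y|^2\le\theta\eps\}.
\]
On $\mathcal K$, the quantities $|c|,|\tilde c|,|\xi|,|\tilde\xi|$ are bounded by $K=1+\gamma/\tau^2+\sqrt{\theta/\eps}$. Moreover $K|y-\tilde y|\le(1+\gamma/\tau^2)\sqrt\theta+\theta$. We fix $\theta$, then $\eps$, then $\alpha$, so that
\begin{equation}\label{eq:err}
\omega(K|y-\tilde y|)+\omega_K(|\xi-\tilde\xi|)\le\eta/2\quad\text{on }\mathcal K.
\end{equation}

\noindent\textsc{Step 3: the maximum reaches $\Gamma$.} Suppose that a maximum point has $z,\tilde z>0$, in the branch $J_i$. With $q=(z-\tilde z)/\sigma$, we have
\[
H_i(y,z,\xi,q+\beta)\le c,\qquad H_i(\tilde y,\tilde z,\tilde\xi,q)\ge\tilde c.
\]
We claim that $T_KH_i(y,\tilde z,\xi,q)\le c+\eta/4$ for small $\sigma,\beta$, chosen in the order above.

Under the first alternative in (B3), we have $|q|\le C/\sqrt\sigma$, so (B1) lets us remove $\beta$ when $\sigma$ is fixed. We can then replace $z$ by $\tilde z$, because $|z-\tilde z|(1+|q|)\to0$. Under the second alternative, $q$ is bounded independently of $\sigma$ and $\beta$, so (B1) again lets us remove $\beta$. For fixed $\beta$ we have $z\le C/\beta$, and the continuity of $H_i$ lets us replace $z$ by $\tilde z$ as $\sigma\to0$. This proves the claim.

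By (B2) and \eqref{eq:err}, we obtain $\tilde c\le c+3\eta/4$, which is false. Hence $z\tilde z=0$ at the maximum points along a sequence $(\sigma,\beta)\to0$, and both $z$ and $\tilde z$ tend to $0$. By compactness and semi-continuity, there is $(y_0,\tilde y_0)\in\mathcal K$ such that, on every branch,
\begin{equation}\label{eq:max}
u(y,z)-v(\tilde y,z)-\Phi(y,\tilde y)\le u(y_0,0)-v(\tilde y_0,0)-\Phi(y_0,\tilde y_0)\quad\text{for all }y,\tilde y,z.
\end{equation}
From now on $c,\tilde c,\xi,\tilde\xi$ are taken at $(y_0,\tilde y_0)$. We write $H_i,F,m_i,M_i$ for the objects frozen at $(y_0,\xi)$, and add a tilde for those frozen at $(\tilde y_0,\tilde\xi)$. By (B2), \eqref{eq:F} and \eqref{eq:err}, their truncations differ by at most $\eta/2$. So, if $A$ is any of $H_i(q)$, $F(p)$, $m_i$, $M_i$,
\begin{equation}\label{eq:excl}
A\le c\quad\text{and}\quad\tilde A\ge\tilde c\quad\text{cannot both hold}.
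\end{equation}

\noindent\textsc{Step 4: reduction to the normal variable.} Let $\zeta=(y_0-\tilde y_0)/\eps$ and
\begin{align*}
\psi(y)&=u(y_0,0)+g(y)-g(y_0)+\zeta\cdot(y-y_0)+\tfrac2\eps|y-y_0|^2,\\
\tilde\psi(\tilde y)&=v(\tilde y_0,0)-\tilde g(\tilde y)+\tilde g(\tilde y_0)+\zeta\cdot(\tilde y-\tilde y_0)-\tfrac2\eps|\tilde y-\tilde y_0|^2.
\end{align*}
Expanding the square in $\Phi$, we deduce from \eqref{eq:max} that
\begin{equation}\label{eq:sep}
u(y,z)-\psi(y)+\tfrac1\eps|y-y_0|^2\le v(\tilde y,z)-\tilde\psi(\tilde y)-\tfrac1\eps|\tilde y-\tilde y_0|^2.
\end{equation}
Taking $z=0$ and $\tilde y=\tilde y_0$ shows that $\psi$ satisfies \eqref{eq:psi}. Likewise, $\tilde\psi$ satisfies the symmetric property for $v$ on a ball $\tilde B$ centred at $\tilde y_0$. The gradients of $\psi$ at $y_0$ and of $\tilde\psi$ at $\tilde y_0$ are $(-c,\xi)$ and $(-\tilde c,\tilde\xi)$.

Define $U_i,\underline a_i,\overline a_i$ as before. On $J_i$, let $V_i(z)=\min_{\tilde B}\{v(\cdot,z)-\tilde\psi\}$, and let $\underline b_i,\overline b_i$ be the lower and upper limits of $V_i(z)/z$ at $0$. By \eqref{eq:sep}, $U_i\le V_i$, so $\underline a_i\le\underline b_i$ and $\overline a_i\le\overline b_i$.

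A real number $r$ with $\underline b_i<r<\overline a_i$ would belong to both $[\underline a_i,\overline a_i]$ and $[\underline b_i,\overline b_i]$. Lemma~\ref{l:slope}(i) and its symmetric version would give $H_i(r)\le c$ and $\tilde H_i(r)\ge\tilde c$, against \eqref{eq:excl}. Therefore $\overline a\le\underline b$.

\smallskip\noindent\textsc{Step 5: conclusion.} Set
\[
I^-=\{i:\overline a_i=\underline b_i=-\infty\},\qquad I^+=\{j:\overline a_j=\underline b_j=+\infty\}.
\]
If both sets are empty, there is $r\in\R^N$ with $\overline a\le r\le\underline b$. By \eqref{eq:test}, its symmetric version and the continuity of $F$, we get $F(r)\le c$ and $\tilde F(r)\ge\tilde c$. This contradicts \eqref{eq:excl}. So $I^-\cup I^+\ne\emptyset$.

Lemma~\ref{l:slope}(ii), its symmetric version and \eqref{eq:excl} give
\begin{equation}\label{eq:inf}
\tilde m_i\ge\tilde c\ \text{ and }\ m_i>c\quad\text{for }i\in I^-,\qquad M_j\le c\ \text{ and }\ \tilde M_j<\tilde c\quad\text{for }j\in I^+.
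\end{equation}

In case (a), Lemma~\ref{l:slope}(iii) and its symmetric version give $m_i\le c$ on $I^-$ and $\tilde M_j\ge\tilde c$ on $I^+$. This contradicts \eqref{eq:inf}.

In case (b), \eqref{S1} and \eqref{eq:inf} show that one of the two sets is empty. If $I^+=\emptyset$, then \eqref{eq:test} gives $\Hl(r)\le F(r)\le c$ for all $r>\overline a$, and such vectors exist. Letting $r_i\to-\infty$ for some $i\in I^-$, we find $m_i\le c$, against \eqref{eq:inf}. If $I^-=\emptyset$, we argue with $v$ and the inequality $F\le\Hu$ from Lemma~\ref{l:order}. We find $\tilde M_j\ge\tilde c$ for $j\in I^+$, again against \eqref{eq:inf}.
\end{proof}

\section{Existence and optimality}\label{s:ex}

Given $(\xi,p)$, we denote by $\ell$ the function equal to $\xi\cdot x'+p_iz$ on $J_i$.

\subsection{Continuous solutions}

\begin{lem}[Short time bound]\label{l:short}
Let $u\in C([t_0,T)\times J)$ be a strong $F$-subsolution with $u(t_0,\cdot)=\ell$, where $F$ is lower semi-continuous in $(y,\xi)$. Let $x_0=(x_0',0)$. Suppose that there is $q\ge p$ with $(F\wedge H_{\min})(q)>c$, the data being frozen at $(t_0,x_0',\xi)$. Then $u(t,x_0)\le\ell(x_0)-c(t-t_0)$ for $t$ close to $t_0$.
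\end{lem}

\begin{proof}
On $J_i$, let $\varphi=\xi\cdot x'+q_iz+\dist(x,x_0)^2-c(t-t_0)$. In a small cylinder $\{\dist(x,x_0)\le\rho,\ t_0\le t\le t_1\}$, we have $\varphi_t+H_i>0$, and $\varphi_t+F>0$ on $\Gamma$. At time $t_0$, we have $u\le\varphi-\dist(\cdot,x_0)^2$. By continuity, we can decrease $t_1>t_0$ so that $u\le\varphi$ on the lateral boundary. A positive maximum of $u-\varphi-\gamma/(t_1-t)$ would then violate the viscosity inequalities. Letting $\gamma\to0$ gives $u\le\varphi$ in the cylinder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wp}]
\textsc{Step 1: existence and uniqueness under \eqref{S1}.} We may take $t_0=0$. The function $F=\RR F_0$ is continuous by Lemma~\ref{l:reg}. By Corollary~\ref{c:self} and Theorem~\ref{t:main}(i), the weak and strong notions coincide for $F$.

Let $\mathcal S$ be the set of $F$-subsolutions $w$ that are upper semi-continuous on $[0,T)\times J$ and satisfy $w(0,\cdot)\le u_0$ and $\sup(w-u_0)<+\infty$. A test function satisfying the subsolution inequalities pointwise is a viscosity subsolution, because $F$ is non-increasing in $p$. So $\mathcal S$ contains the functions $\varphi^-$ of \eqref{eq:bar}. With \eqref{eq:init}, this shows that $u=\sup\mathcal S$ satisfies $|u-u_0|\le2\delta+K_\delta t$ for all $\delta>0$.

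We now use Perron's method \cite{I}, as in \cite{IM1} for junctions. For a test function $\varphi$, the left-hand side of the subsolution inequality equals $\varphi_t+H_i$ off $\Gamma$ and $\varphi_t+F\wedge H_{\min}$ on $\Gamma$. It is lower semi-continuous, and so $u^*\in\mathcal S$. The left-hand side of the weak supersolution inequality is upper semi-continuous. If it were negative at a point where $\varphi$ touches $u_*$ strictly from below, then $\varphi+\kappa$ would be a subsolution nearby. For small $\kappa>0$, replacing $u^*$ locally by $\max(u^*,\varphi+\kappa)$ would give an element of $\mathcal S$ exceeding $u$ somewhere. Hence $u_*$ is a supersolution.

Theorem~\ref{t:comp}(b) gives $u^*\le u_*$, so $u$ is continuous. It is a weak $F_0$-solution by Theorem~\ref{t:main}(iii). Uniqueness follows from Theorem~\ref{t:comp}(a).

\smallskip\noindent\textsc{Step 2: proof of \eqref{eq:speed}.} Freeze the data at $(t_0,x',\xi)$ and let $c<F(p)$. By Corollary~\ref{c:old}, $F=\underline R(\overline RF_0)$. So there is $q\ge p$ with $(\overline RF_0\wedge H_{\min})(q)>c$, and then $F(q)>c$ as well. By Lemma~\ref{l:short}, the upper limit of the quotient in \eqref{eq:speed} is at most $-c$. We let $c\uparrow F(p)$ and conclude by symmetry.

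\smallskip\noindent\textsc{Step 3: \eqref{S1} is necessary.} Suppose that $m_i>M_j$ at $(t_0,x_0',\xi)$, with $i\ne j$. Choose $p$, $c_1$ and $c_2$ such that
\[
\inf_{(-\infty,p_i]}H_i>c_1>c_2>\sup_{[p_j,+\infty)}H_j.
\]
Let $u$ be a continuous weak solution with $u(t_0,\cdot)=\ell$. Its restriction to $J_i$ is a weak subsolution of the one-branch problem with boundary function $-\infty$. By Theorem~\ref{t:main}(iii), it is a strong subsolution for $q\mapsto\inf_{(-\infty,q]}H_i$. This function is lower semi-continuous in $(y,\xi)$ by (B2). Lemma~\ref{l:short}, on this single branch, gives $u(t,x_0)\le\ell(x_0)-c_1(t-t_0)$ for $t$ close to $t_0$. By symmetry, the branch $J_j$ gives $u(t,x_0)\ge\ell(x_0)-c_2(t-t_0)$. These bounds are incompatible.
\end{proof}

\subsection{Necessity of condition (S)}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Sufficiency follows from Theorems~\ref{t:main} and \ref{t:comp}. For necessity, fix $(\xi,p)$ and a real number $c\ge\Rl F_0(\xi,p)$. Take $a$ from Lemma~\ref{l:sub} and $C=c\vee H_{\max}(p)$. Define
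\[
u_c(t,x)=\begin{cases}
\xi\cdot x'-ct&\text{on }\Gamma,\\
\xi\cdot x'+a_iz-ct&\text{on }J_i\setminus\Gamma\text{ if }a_i>-\infty,\\
\ell(x)-1-Ct&\text{on }J_i\setminus\Gamma\text{ if }a_i=-\infty.
\end{cases}
\]
This function is upper semi-continuous and is a classical subsolution off $\Gamma$. A test function touching it from above on $\Gamma$ has time derivative $-c$, tangential gradient $\xi$, and normal slopes $r\ge a$. By Lemma~\ref{l:sub}, $u_c$ is a weak $F_0$-subsolution. Moreover $u_c\le\ell-ct$, with equality on $\Gamma$.

By symmetry, for each real $c'\le\Ru F_0(\xi,p)$ there is a weak $F_0$-supersolution $v_{c'}\ge\ell-c't$, with equality on $\Gamma$.

Let $F$ be as in the statement. Testing with $\ell-ct$ and $\ell-c't$ gives $\Ru F_0\le F\le\Rl F_0$. Hence (S) holds by Proposition~\ref{p:S}, and $F=\RR F_0$.

If (S) fails, we can choose $(\xi,p)$ and $c<c'$ as above. Then $u_c$ and $v_{c'}$ satisfy \eqref{eq:class} with $u_0=\ell$, but $u_c>v_{c'}$ on $(0,T)\times\Gamma$.
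\end{proof}

\subsection{Problems with no strong formulation}\label{ss:cex}

In both examples, $N=1$, $d=2$, and $F_0$ is continuous and semi-coercive. We show that there is \emph{no} function $F$, even a discontinuous or non-monotone one, such that all continuous weak $F_0$-solutions are strong $F$-solutions. We write $q_-=\max(-q,0)$.

\begin{cex}[Data independent of $(t,x)$]
Let
\[
H=|\xi q|,\qquad F_0=1+q_-,\qquad u=0,\qquad v=-t+2\operatorname{sign}(x')\sqrt{|x'|z}.
\]
For $z>0$ and $x'\ne0$, the function $v$ is a classical solution. At points with $z>0$ and $x'=0$, no test function touches it. On $\Gamma$, test functions for $v$ have $\varphi_t=-1$ and $\xi=0$, so that $\varphi_t+H\le0\le\varphi_t+F_0$. Test functions for $u$ satisfy $\varphi_t+H=0$. Thus $u$ and $v$ are weak $F_0$-solutions.

At a boundary point with $x'>0$, the function $0$ touches $u$ from above and the function $-t$ touches $v$ from below. A strong formulation would require both $F(y,0,0)\le0$ and $F(y,0,0)\ge1$.
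\end{cex}

\begin{cex}[A convex Hamiltonian]
Let
\[
H=|\xi|+2|x'|q-2,\qquad F_0=q_--(|\xi|\wedge1),\qquad u=t-|x'|,\qquad v=2\big(\sqrt{|x'|^2+z}-|x'|\big).
\]
With $\rho=\sqrt{|x'|^2+z}$, we have $|v_{x'}|=2-2|x'|/\rho$ and $v_z=1/\rho$. So $u$ and $v$ solve the equation for $x'\ne0$.

At $x'=0$, the function $u$ (for $z\ge0$) and the function $v$ (for $z>0$) have concave corners and cannot be touched from below. Test functions from above have $|\xi|\le1$ for $u$ and $|\xi|\le2$ for $v$. In both cases $\varphi_t+H\le0$.

At the remaining boundary points, test functions for $u$ have $\varphi_t=|\xi|=1$, and those for $v$ have $\varphi_t=\xi=0$. In both cases $\varphi_t+F_0=q_-\ge0$. For test functions from above, $q\ge0$ and this quantity vanishes. Thus $u$ and $v$ are weak $F_0$-solutions.

At $x=0$, the function $t$ touches $u$ from above and the function $0$ touches $v$ from below. A strong formulation would require both $F(y,0,0)\le-1$ and $F(y,0,0)\ge0$.

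Comparison also fails: \eqref{eq:class} holds with $u_0=0$, but $u>v$ at $x=0$ for $t>0$. The growth of $H$ in $x'$ plays no role. Indeed, take $T=1/4$ and
\[
H=|\xi|+2(|x'|\wedge1)q-2+\chi(x'),
\]
where $\chi$ is Lipschitz with values in $[0,2]$, equal to $0$ for $|x'|\le1/2$ and to $2$ for $|x'|\ge1$. Then $\max(u,-1/4)$ is a weak subsolution and $v$ is still a weak supersolution. This Hamiltonian satisfies (B1), (B3) and the classical bound $|\partial_{x'}H|\le C(1+|q|)$.
\end{cex}

\section{The Kirchhoff, Neumann and Dirichlet problems}\label{s:ND}

\subsection{Kirchhoff and Neumann conditions}

Consider the condition $h(y)-\sum_i\partial_iu=0$ on $\Gamma$. Its weak formulation is obtained by putting $h-\sum_i\partial_i\varphi$ in place of $\varphi_t+F_0$.

\begin{cor}[From Kirchhoff to Godunov]
Let the $H_i$ be continuous. The weak Kirchhoff subsolutions and supersolutions are, respectively, the strong subsolutions and supersolutions associated with
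\[
\sup_{q_1+\dots+q_N=h}\ \min_iG_i(q_i,p_i)\qquad\text{and}\qquad\inf_{q_1+\dots+q_N=h}\ \max_iG_i(q_i,p_i).
\]
These two functions agree if and only if \eqref{S1} holds. If $h$ is constant and the $H_i$ satisfy their part of {\rm(B)}, then Theorems~\ref{t:comp} and \ref{t:wp} apply, with {\rm(S)} reduced to \eqref{S1}.
\end{cor}

\begin{proof}
Let $F_0=+\infty$ on $\{\sum p_i<h\}$ and $F_1=+\infty$ on $\{\sum p_i\le h\}$, both being $-\infty$ elsewhere. Weak Kirchhoff subsolutions are the weak $F_0$-subsolutions, and weak Kirchhoff supersolutions are the weak $F_1$-supersolutions.

The $G_i$ are continuous and monotone, so $\Rl F_0=\Rl F_1$ and $\Ru F_0=\Ru F_1$ are the two displayed functions. By Theorem~\ref{t:main}(i), $F_0$ and $F_1$ have the same weak supersolutions, and the Kirchhoff problem is \eqref{eq:HJ} for $F_0$. This function satisfies \eqref{S2} and \eqref{S3}. It satisfies its part of (B) when $h$ is constant.
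\end{proof}

For $N=1$, both functions equal $G(h,p)$. The formula of \cite[Theorem~1.5]{FIM1} for the relaxed Neumann condition is thus valid for every continuous Hamiltonian.

\subsection{Dirichlet conditions}

\begin{cor}[From Dirichlet to a double obstacle problem]
Let the $H_i$ be continuous and satisfy \eqref{eq:cinf}. For weakly continuous sub- and supersolutions, the weak condition $u=g$ on $\Gamma$ is equivalent to the strong condition
\[
\max\big\{u_t+\Hl,\ \min(u-g,\ u_t+\Hu)\big\}=0.
\]
\end{cor}

\begin{proof}
We argue as in \cite{FIM1}. The proof of Theorem~\ref{t:main} uses the junction condition at a single point, and only for test functions sharing the same value and tangential derivatives there. It therefore applies with the constant function $F_0=A:=u-g-\varphi_t$. By \eqref{eq:minimax}, $\Rl A=A\wedge\Hu$, so $\RR A=(A\wedge\Hu)\vee\Hl$.
\end{proof}

For coercive Hamiltonians $\Hu=+\infty$, and we recover the obstacle problem of \cite[Theorem~1.6]{FIM1}.

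\end{document}
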